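\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}

\begin{document}

\title[DAHA--Jones polynomials of types $B$, $C$ and $D$]{The stabilization and the duality of the DAHA--Jones polynomials of types $B$, $C$ and $D$}
\author{Claude}
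\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Cherednik's conjecture that the DAHA--Jones polynomials of torus knots for the root systems $B_n$, $C_n$ and $D_n$ are specializations of hyperpolynomials that do not depend on $n$. For every iterated torus knot and every partition, the three series come from a single Laurent polynomial in five variables with integer coefficients. This polynomial satisfies a transposition duality and an additional $S_3$-symmetry.
\end{abstract}

\keywords{Koornwinder polynomials, Double affine Hecke algebras, Torus knots}

\maketitle

\section{Introduction}

Cherednik \cite{Ch1} used double affine Hecke algebras (DAHA) to attach a polynomial to a torus knot, a root system and a dominant weight. These DAHA--Jones polynomials were motivated by refined Chern--Simons theory \cite{AS}, and were extended to iterated torus knots in \cite{CD}. In type $A$ their dependence on the rank is understood.

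\begin{theorem}[\cite{GN,Ch2,CD}]\label{theoA}
For every iterated torus knot and every partition $\la$ there is a Laurent polynomial $\sH^A_\la(q,t,Z)$, the superpolynomial, with the following properties, up to monomial factors.
\begin{enumerate}
\item For $n>\ell(\la)$, its value at $Z=t^n$ is the DAHA--Jones polynomial of type $A_{n-1}$.
\item $\sH^A_{\la'}(q,t,Z)=\sH^A_\la(t^{-1},q^{-1},Z)$, where $\la'$ is the conjugate of $\la$.
\end{enumerate}
\end{theorem}

The proof rests on the stable limit of the spherical DAHA of $GL_n$ \cite{SV}. For $B_n$ and $C_n$ there is a second Hecke parameter $u$. Cherednik conjectured in \cite{Ch1} that the series $B$, $C$ and $D$ also stabilize, to \emph{hyperpolynomials} in $q,t,u$ and one more variable, with a duality of their own. They are meant to refine the colored Kauffman polynomial (compare \cite{GW}). Polynomiality for each fixed root system is proved in \cite{Ch2,CD}. To our knowledge, the existence of the hyperpolynomials has only been checked on examples.

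We prove the conjecture for all iterated torus knots and all partitions. Let $v_1,v_2,v_3$ be subject to
\[
v_1v_2v_3=-t/q ,
\]
and let $e_1,e_2$ be their first two elementary symmetric functions. In Section~\ref{sec2} we define a DAHA--Jones polynomial $J^{(n)}_\la$ of type $C^\vee C_n$ with these parameters, which specializes to those of types $B_n$, $C_n$ and $D_n$. We show (Theorem~\ref{theomain}) that there is a unique
\begin{equation}
\sH_\la\in\ZZ[q^{\pm1},t^{\pm1},A^{\pm1},e_1,e_2]
\quad\text{with}\quad
\sH_\la\big|_{A=t^n/v_1}=J^{(n)}_\la\quad\text{for all } n\geq\ell(\la),
\end{equation}
and that
\begin{equation}
\sH_{\la'}(q,t,A,e_1,e_2)=\sH_\la(t^{-1},q^{-1},A,e_1,e_2).
\end{equation}
Thus $\sH_\la$ is symmetric in $v_1,v_2,v_3$, although the rank enters through $v_1$ alone. It factors over the columns of $\la$ at $q=1$ and over the rows at $t=1$. For negative cables, the superpolynomial of Theorem~\ref{theoA} is a leading coefficient of $\sH_\la$ (Proposition~\ref{propA}). We work with unnormalized invariants. They differ from those of \cite{Ch1} by monomial factors, which we do not track. We make no claim about positivity or knot homology.

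Our method is the one by which Gonz\'alez and Lapointe \cite{GL}, extending \cite{Ma}, evaluate the Macdonald polynomials in superspace. They replace the power of $t$ that records the number of variables by an indeterminate. The duality $(q,t)\mapsto(t^{-1},q^{-1})$, which has no meaning for a fixed number of variables, then converts information about $t$ into information about $q$. They apply this to the zeros of the evaluation, and we apply it to poles. Section~\ref{sec3} shows that $J_\la^{(n)}$ has no denominator, by adapting an argument of \cite{Ch2}. Section~\ref{sec4} makes the rank a parameter, using the lifted Koornwinder polynomials of Rains \cite{Ra}. The rational function so obtained can have poles only where $t$ is a root of unity. By duality it can have poles only where $q$ is a root of unity, and so it has none.

\section{Preliminaries}\label{sec2}

\subsection{Koornwinder polynomials}
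Let $R=\ZZ[q^{\pm1/2},t^{\pm1/2},k^{\pm1},\kappa^{\pm1}]$, with fraction field $F$. Fix $n\geq1$ and put
\begin{equation}\label{eqv}
v_1=\frac{t}{q^{1/2}k\kappa},\qquad v_2=-\frac{k}{q^{1/2}\kappa},\qquad v_3=\kappa^2 .
\end{equation}
In Sections~\ref{sec2} and \ref{sec3}, $A$ stands for $t^n/v_1$ and partitions have at most $n$ parts. For a cell $s=(i,j)$ and a partition $\mu$, let
\begin{equation}\label{eqchi}
\chi_s=Aq^{j-1}t^{1-i},\qquad
\varepsilon_\mu=\sum_{s\in\mu}(\chi_s-\chi_s^{-1}),\qquad
g_\mu=\prod_{s\in\mu}\chi_s^{-1}.
\end{equation}
Let $x_\mu$ be the point $(k\kappa\,q^{\mu_i}t^{n-i})_{1\le i\le n}$. Then $g_\mu=q^{-(\mu,\mu)/2}x_\emptyset^{-\mu}$.

Let $W$ be the group that permutes and inverts $x_1,\dots,x_n$. Let $V$ and $V_R$ be the rings of $W$-invariant Laurent polynomials over $F$ and $R$, with the basis of orbit sums $m_\mu$. The degree of $x^\nu$ is $\sum_i|\nu_i|$, and $V_d\subset V$ is the subspace of degree at most $d$. Let $S_i$ be the shift $x_i\mapsto qx_i$. With $(c_0,c_1,c_2,c_3)=(k\kappa,-q^{1/2},q^{1/2}v_2,q^{1/2}v_3)$, set
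\begin{gather*}
\Phi_i(x)=\frac{\prod_{l=0}^3(1-c_lx_i)}{(1-x_i^2)(1-qx_i^2)}
\prod_{j\neq i}\frac{(1-tx_ix_j)(1-tx_i/x_j)}{(1-x_ix_j)(1-x_i/x_j)},\\
D=\frac1{A(1-q^{-1})}\sum_{i=1}^n\Bigl(\Phi_i(x)(S_i-1)+\Phi_i(x^{-1})(S_i^{-1}-1)\Bigr).
\end{gather*}
The Koornwinder polynomial \cite{Ko} is the unique $P_\la=m_\la+\text{lower terms}$ with $DP_\la=\varepsilon_\la P_\la$. Our parameters are self-dual, that is, $c_0c_1c_2c_3=qc_0^2$. The evaluation formula \cite{vD,Sa}, in the form given in \cite{Ra}, reads
\begin{equation}\label{eqeval}
P_\la(x_\emptyset)=\prod_{s=(i,j)\in\la}\frac{q^{1/2}t^{i-1}}{A}\cdot
\frac{(1+\chi_s)\prod_{l=1}^3(1-v_l\chi_s)}
{(1-q^{\la_i-j}t^{\la'_j-i+1})(1-A^2q^{\la_i+j-2}t^{2-\la'_j-i})}.
\end{equation}
Put $K_\la=P_\la/P_\la(x_\emptyset)$. We define a bilinear form and an operator on $V$ by
\begin{equation}\label{eqform}
\langle K_\mu,f\rangle=f(x_\mu),\qquad GK_\mu=g_\mu K_\mu .
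\end{equation}
Okounkov \cite{Ok} constructs, for each $\mu$, an element of $V_{|\mu|}$ that is nonzero at $x_\mu$ and vanishes at $x_\la$ unless $\mu\subseteq\la$. Hence \emph{the form is nondegenerate on every $V_d$}.

\subsection{The double affine Hecke algebra}
For $0<i<n$ let $s_i$ exchange $x_i$ and $x_{i+1}$. Let $s_n$ invert $x_n$, let $s_0$ send $x_1$ to $q/x_1$, and put $y=q^{1/2}/x_1$. Noumi's operators \cite{No} are
\begin{gather*}
T_0=\kappa+\frac{1-\kappa^2y}{\kappa(1-y)}(s_0-1),\qquad
T_i=t^{1/2}+\frac{1-tx_i/x_{i+1}}{t^{1/2}(1-x_i/x_{i+1})}(s_i-1),\\
T_n=k+\frac{(1-k\kappa x_n)(1+k\kappa^{-1}x_n)}{k(1-x_n^2)}(s_n-1).
\end{gather*}
They are invertible, preserve $R[x^{\pm1}]$ and do not raise the degree. Let $X_i$ be multiplication by $x_i$, so that $X_{i+1}=T_iX_iT_i$. Set
\[
U=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,\qquad Y_1=UT_0,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1}.
\]
Let $\cH$ be the $R$-algebra generated by $T_0,\dots,T_n$ and $X_1^{\pm1}$. Let $\cC_R$ be the centralizer of $T_1,\dots,T_n$ in $\cH$, and let $\cC=F\cC_R$. Then $\cC_R$ preserves $V_R$ and contains $f(X)$ for all $f\in V_R$.

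\begin{theorem}[\cite{No,Sa}, see also \cite{St1}]\label{theoSahi}
The $Y_i$ commute. There is an $R$-linear anti-involution $\varphi$ of $\cH$ that fixes $T_1,\dots,T_n$ and exchanges $X_i$ and $Y_i^{-1}$. The form \eqref{eqform} is symmetric, and $\langle hf,g\rangle=\langle f,\varphi(h)g\rangle$ for $h\in\cC$ and $f,g\in V$.
\end{theorem}

In particular $\langle f,g\rangle=(f(Y)g)(x_\emptyset)$, so the form takes values in $R$ on $V_R$.

The algebra generated by $F(x)$, $W$ and the $S_i^{\pm1}$ has an automorphism $\tau_+$ that fixes $F(x)$ and $W$ and satisfies
\begin{equation}\label{eqtau}
\tau_+(S^\nu)=q^{-(\nu,\nu)/2}x^{-\nu}S^\nu\qquad(\nu\in\ZZ^n).
\end{equation}
It sends $s_0$ to $y^{-1}s_0$. Therefore $\tau_+(T_0)=y^{-1}T_0^{-1}$ and $\tau_+^{-1}(T_0)=T_0^{-1}y^{-1}$, and $\tau_+$ is an automorphism of $\cH$. Put $\tau_-=\varphi\tau_+\varphi$. The maps $\varphi$ and $\tau_\pm$ preserve $\cC_R$.

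Let $\cF_{d,e}$ be the $F$-span of the products of generators with at most $d$ factors $X_1^{\pm1}$ and at most $e$ factors $T_0^{\pm1}$. Its elements raise the degree by at most $d$. The formulas above give, for every $n$,
\begin{equation}\label{eqfilt}
f(X)\in\cF_{d,0}\ \ (f\in V_d),\qquad
\varphi(\cF_{d,e})=\cF_{e,d},\qquad
\tau_-^{\pm1}(\cF_{d,e})\subseteq\cF_{d,d+e}.
\end{equation}

The next lemma is known (see \cite{St2}). We verify it in our conventions.

\begin{lemma}\label{lemPSL}
The group $PSL_2(\ZZ)$ acts on $\cC$, with
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acting by $\tau_+$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ by $\tau_-$.
Moreover $\tau_+^{-1}\tau_-(f(X))=\varphi(f(X))$ for $f\in V$.
\end{lemma}

\begin{proof}
Let $b_1=T_0$, $b_2=q^{-1/2}T_0^{-1}X_1$ and $b_3=X_1^{-1}U^{-1}$. Then $b_1b_2b_3=q^{-1/2}U^{-1}$, and $\varphi$ fixes $b_2$ and exchanges $b_1$ and $b_3$. It follows that
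\[
\tau_+^{-1}:(b_1,b_2,b_3)\mapsto(b_2,\,b_2^{-1}b_1b_2,\,b_3),\qquad
\tau_-:(b_1,b_2,b_3)\mapsto(b_1,\,b_3,\,b_3^{-1}b_2b_3).
\]
This is Artin's action of the braid group on three strands. The generator of its center fixes $T_1,\dots,T_n$ and conjugates the $b_i$ by $U^{\pm1}$.

Let $w_0$ be the longest element of $W$. Then $T_{w_0}$ commutes with $T_1,\dots,T_n$. It is the product of $U$ and a word in $T_2,\dots,T_n$, and that word commutes with the $b_i$. So the center acts by conjugation by powers of $T_{w_0}$, which is trivial on $\cC$. The quotient of the braid group by its center is $PSL_2(\ZZ)$.

Finally, $\tau_+^{-1}\tau_-$ sends $X_1=q^{1/2}b_1b_2$ to $q^{1/2}b_2b_3=Y_1^{-1}$, and hence each $X_i$ to $Y_i^{-1}$.
\end{proof}

Let $R'\subset F$ be the ring of fractions whose denominator has no irreducible factor in $\ZZ[q^{\pm1/2}]$. A binomial $1\pm M$, where the monomial $M$ involves $t$, $k$ or $\kappa$, is a unit of $R'$.

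\begin{lemma}\label{lemG}
{\rm(1)} For $h\in\cC$ we have $\tau_-(h)=GhG^{-1}$ on $V$. In particular $G^{\pm1}V_R\subseteq V_R$.

{\rm(2)} The $K_\mu$ form an $R'$-basis of $R'V_R$.
\end{lemma}

\begin{proof}
An element $h\in\cC_R$ acts on $V$ as a finite sum $\sum_\nu h_\nu(x)S^\nu$. The denominators of the $h_\nu$ are products of images of $1-y$, $1-x_i/x_{i+1}$ and $1-x_n^2$ under $W$ and the shifts. So $h_\nu(x_\mu)\in R'$. By Theorem~\ref{theoSahi},
\[
\langle\varphi(h)K_\mu,f\rangle=(hf)(x_\mu)=\sum_\nu h_\nu(x_\mu)f(q^\nu x_\mu)\qquad(f\in V).
\]
The points $q^\nu x_\emptyset$, for $\nu\in\ZZ^n$, lie in distinct $W$-orbits. The evaluations at these points are thus linearly independent on $V$, and
\begin{equation}\label{eqpieri}
\varphi(h)K_\mu=\sum_\la h_{\la-\mu}(x_\mu)K_\la .
\end{equation}
By \eqref{eqtau}, replacing $h$ by $\tau_+(h)$ multiplies $h_{\la-\mu}(x_\mu)$ by $g_\la/g_\mu$. Thus $\varphi\tau_+(h)=G\varphi(h)G^{-1}$, which is the first claim of (1). The second follows from $G^{\pm1}f=\tau_-^{\pm1}(f(X))1$.

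Taking $\mu=\emptyset$ and $\varphi(h)=m_\eta(X)$ in \eqref{eqpieri} expands $m_\eta$ in the $K_\la$ with coefficients in $R'$. The expansion is triangular. Its diagonal coefficient $P_\eta(x_\emptyset)$ is a unit of $R'$ by \eqref{eqeval}. This gives (2).
\end{proof}

\subsection{DAHA--Jones polynomials}
Fix words $\gamma_1,\dots,\gamma_m$ in $\tau_+^{\pm1}$ and $\tau_-^{\pm1}$. The first columns of the corresponding matrices are the cabling data of an iterated torus knot \cite{CD}. For $m=1$ and first column $(r,s)$, it is the torus knot $T(r,s)$.

\begin{definition}\label{defJ}
Let $f_0=K_\la$ and $f_i=\gamma_i\bigl(f_{i-1}(X)\bigr)1$ for $1\le i\le m$. We set $J^{(n)}_\la=f_m(x_\emptyset)$.
\end{definition}

The DAHA--Jones polynomial of a reduced root system is defined in \cite{Ch1,CD} by the same recipe, using the DAHA and the Macdonald polynomials $P_b$ of that root system. Let $\rho$ be the half-sum of the positive roots, weighted by the Hecke parameters. We use three standard facts about the action of that DAHA on symmetric polynomials \cite{Ch0,Ch2}.
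\begin{enumerate}
\item[(C1)] Its anti-involution $\varphi$ is the adjoint for the nondegenerate form given by $\langle P_b,f\rangle=P_b(q^{\rho})f(q^{b+\rho})$.
\item[(C2)] Its automorphism $\tau_-$ is conjugation by the operator $P_b\mapsto q^{-(b,b)/2-(b,\rho)}P_b$.
\item[(C3)] $\tau_+=\varphi\tau_-\varphi$.
\end{enumerate}
We attach $q$ and $t$ to the roots $\pm\epsilon_i\pm\epsilon_j$, and $u$ to the other roots. In type $B$, the parameter called $q$ in \cite{Ch1} and in (C1), (C2) is thus our $q^{1/2}$.

\begin{proposition}\label{propBCD}
The specializations $(k,\kappa)=(u^{1/2},u^{1/2})$, $(u^{1/2},1)$ and $(1,1)$ of $J_\la^{(n)}$ are the DAHA--Jones polynomials of types $B_n$, $C_n$ and $D_n$ for the weight $\sum_i\la_i\epsilon_i$. In type $D_n$ we assume $\ell(\la)<n$.
\end{proposition}

\begin{proof}
In each case the $\varepsilon_\mu$ remain distinct, so the $P_\mu$ can be specialized. They become the Macdonald polynomials of the root system \cite{Ko,vD}. The exception is type $D_n$ with $\mu_n>0$, where one gets the sum of two Macdonald polynomials exchanged by $x_n\mapsto x_n^{-1}$. Also $x_\mu$ becomes $q^{\mu+\rho}$. So on the specialization $\bar V$ of $V$, the form in (C1) and the operator in (C2) are the specializations of \eqref{eqform}. The form is nondegenerate on $\bar V$, because the $x_\mu$ stay in distinct orbits.

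In the DAHA of the root system, consider the elements that commute with the finite Hecke algebra, involve only $X_b,Y_b$ with $b\in\ZZ^n$, and, in type $D_n$, are fixed by the diagram automorphism. They preserve $\bar V$. They are preserved by $\varphi$ and $\tau_\pm$, since $\ZZ^n$ lies between the root and weight lattices and these maps commute with the diagram automorphism.

Now induct on the length of a word $\gamma$ in $\varphi$ and $\tau_-^{\pm1}$, comparing (C1) with Theorem~\ref{theoSahi} and (C2) with Lemma~\ref{lemG}. For $f\in V_R$, our operator $\gamma(f(X))$ specializes on $\bar V$ to the operator of the same name for the root system. By (C3) this covers the words $\gamma_i$, and the result follows by linearity.
\end{proof}

\section{Integrality in a fixed rank}\label{sec3}

\begin{proposition}\label{propint}
We have $J^{(n)}_\la\in R$.
\end{proposition}

For reduced root systems, Cherednik \cite{Ch2} derives polynomiality from the invariance of the radical of the form under $\tau_-$. With our parameters only $\tau_-^2$ has the required property, so we pass through the congruence subgroup of level two.

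Fix a complex point $\mathbf p\in(\CC^*)^4$ of the parameter space at which $|q|<1$. Let $O\subset F$ be the ring of functions regular at $\mathbf p$, and put
\[
V^\vee=\{f\in V:\langle f,V_R\rangle\subseteq O\}.
\]
By Theorem~\ref{theoSahi}, $\cC_RV^\vee\subseteq V^\vee$.

\begin{lemma}\label{lemtheta}
We have $G^{\pm2}V^\vee\subseteq V^\vee$.
\end{lemma}

\begin{proof}
The series $\theta(z)=\sum_{l\in\ZZ}q^{l^2/2}z^l$ satisfies $\theta(z^{-1})=\theta(z)$ and $\theta(qz)=q^{-1/2}z^{-1}\theta(z)$. For $\xi\in\CC^*$ let $\Theta(x)=\prod_i\theta(\xi x_i)\theta(x_i/\xi)$. Then $\Theta(x_\mu)=g_\mu^2\,\Theta(x_\emptyset)$. Choose $\xi$ so that $\Theta(x_\emptyset)$ does not vanish at $\mathbf p$. Truncating $\theta$ to $|l|\le L$ gives elements $\Theta_L\in\CC\otimes V_R$.

Let $f=\sum_\mu a_\mu K_\mu\in V^\vee$ and $g\in V_R$. Let $\delta\in R$ be a common denominator of the $a_\mu$, and let $\widehat O$ be the ring of complex formal power series at $\mathbf p$. The functions
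\[
\delta\sum_\mu a_\mu\,\Theta_L(x_\mu)\,g(x_\mu)=\delta\,\langle f,\Theta_Lg\rangle
\]
belong to $\delta\widehat O$. They converge uniformly near $\mathbf p$ to $\delta\,\Theta(x_\emptyset)\langle G^2f,g\rangle$. By Krull's intersection theorem, an ideal of $\widehat O$ is closed under convergence of Taylor coefficients. Hence $\langle G^2f,g\rangle\in\widehat O\cap F=O$.

The eigenvalues of $G^2$ are units of $R$. So on each $V_d$, $G^{-2}$ is a polynomial in $G^2$ with coefficients in $R$.
\end{proof}

\begin{lemma}\label{lemorbit}
Let $f\in V$ be such that $f$ and $Gf$ lie in $V^\vee$. For every $\gamma\in PSL_2(\ZZ)$, the element $\gamma(f(X))1$ has the same property.
\end{lemma}

\begin{proof}
Let $\mathcal I=\{h\in\cC:hV_R\subseteq V^\vee\}$. This set is stable under $\varphi$ by Theorem~\ref{theoSahi}, and under $\tau_-^{\pm2}$ by Lemmas~\ref{lemG} and \ref{lemtheta}. It is therefore stable under the group generated by $\tau_+^2$ and $\tau_-^2$, which is the kernel $\Gamma(2)$ of $PSL_2(\ZZ)\to SL_2(\ZZ/2)$.

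For $g\in V_R$ we have
\[
f(X)g=g(X)f\in V^\vee,\qquad
\tau_-(f(X))\,Gg=G(fg)=\tau_-(g(X))\,Gf\in V^\vee .
\]
Since $GV_R=V_R$, both $f(X)$ and $\tau_-(f(X))$ lie in $\mathcal I$. So does $\tau_+^{-1}\tau_-(f(X))=\varphi(f(X))$.

The first columns of $1$, $\tau_-$ and $\tau_+^{-1}\tau_-$ are the three nonzero vectors modulo $2$. Hence every $\gamma$ can be written $\gamma'\sigma\tau_+^j$, where $\gamma'\in\Gamma(2)$ and $\sigma$ is one of these three elements. As $\tau_+$ fixes $f(X)$, we get $\gamma(f(X))\in\mathcal I$ for all $\gamma$. In particular $\gamma(f(X))1$ and $G\gamma(f(X))1=\tau_-\gamma(f(X))1$ lie in $V^\vee$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propint}]
By \eqref{eqform}, $K_\la$ and $GK_\la$ lie in $V^\vee$. Applying Lemma~\ref{lemorbit} $m$ times shows that $J_\la^{(n)}=\langle f_m,1\rangle$ is regular at every point with $|q|<1$. An irreducible hypersurface on which $q$ is not constant contains such a point. So the reduced denominator of $J^{(n)}_\la$ lies in $\ZZ[q^{\pm1/2}]$, up to a unit. On the other hand $J_\la^{(n)}\in R'$ by Lemma~\ref{lemG}(2). The denominator is therefore a unit.
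\end{proof}

\section{The rank as a parameter}\label{sec4}

From now on $A$ is an indeterminate, and \eqref{eqchi} is used for partitions of any length. Let $R_0=\ZZ[q^{\pm1},t^{\pm1},v_1^{\pm1},v_2^{\pm1}]\subset R$, with fraction field $F_0$, and let $\KK=F_0(A)$. The ring $R$ is free over $R_0$ with a basis containing $1$, so $R\cap F_0=R_0$.

Let $\Sigma\cong S_3\times\ZZ/2$ be the group of automorphisms of $\KK$ generated by the permutations of $v_1,v_2,v_3$, which fix $q,t,A$, and by
\[
\omega:(q,t)\mapsto(t^{-1},q^{-1}),
\]
which fixes $v_1,v_2,v_3,A$. It preserves $R_0[A^{\pm1}]$. On partitions, we let $\omega$ act by conjugation and $S_3$ trivially.

Let $O_n\subset\KK$ be the ring of functions with no pole at $A=t^n/v_1$, and let $\pi_n:O_n\to F_0$ be this substitution. We write $\tilde R=\QQ(q^{1/2})[t^{\pm1/2},k^{\pm1},\kappa^{\pm1}]$.

\begin{lemma}\label{lemden}
Let $H=P/Q$, where $P$ and $Q$ are coprime in $R_0[A^{\pm1}]$.
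\begin{enumerate}
\item If $\pi_n(H)\in\tilde R$ for all large $n$, then $Q\in R_0$ up to a unit.
\item If $\pi_n(H)\in R$ for all large $n$, then each irreducible factor of $Q$ divides $t^l-1$ for some $l\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $P$ and $Q$ as Laurent polynomials in $Z=v_1A$, so that $\pi_n(Z)=t^n$. The ideal $(P,Q)$ contains a nonzero $r\in R_0$. For large $n$, $Q(t^n)$ divides $P(t^n)$ in $\tilde R$, and hence divides $r$. If two powers of $Z$ occurred in $Q$, the difference between the highest and lowest exponents of $t$ in $Q(t^n)$ would be unbounded. This proves (1).

For (2), let $Q_1\in R_0$ be an irreducible factor of $Q$. Over the domain $R_0/(Q_1)$, the Laurent polynomial $P$ is nonzero and vanishes at $t^n$ for all large $n$. So $t$ is a root of unity in that domain.
\end{proof}

The example $H=(1-Z)/(1-t)$ shows that the factors in (2) can occur. We will exclude them by duality.

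\subsection{Lifted Koornwinder polynomials}
Let $\La=\KK[z_1,z_2,\dots]$ with $\deg z_r=r$, and let $\La_d$ be the subspace of degree at most $d$. For $f\in\La$, let $f(\mu)$ be the value of $f$ at $z_r=\sum_{s\in\mu}(\chi_s^r-\chi_s^{-r})$. Extend $\pi_n$ to a ring homomorphism from $\La^{(n)}=O_n[z_1,z_2,\dots]$ to $V$ by
\[
\pi_n(z_r)=\frac{p_r(x)-p_r(x_\emptyset)}{q^{r/2}-q^{-r/2}},\qquad p_r(x)=\sum_{i=1}^n(x_i^r+x_i^{-r}).
\]
Its image spans $V$, and $\pi_n(f(\mu))=(\pi_nf)(x_\mu)$ when $\ell(\mu)\le n$.

For $n\geq d$, the images of the monomials in $\La_d$ form an $\tilde R$-basis of $V_d\cap\tilde RV_R$. Indeed, their matrix in the basis $m_\mu$ is block triangular by degree. Up to scalars in $\QQ(q^{1/2})$, its diagonal blocks are the usual transition matrices from power sums to monomials. Consequently, an identity in $\La$ holds as soon as its image under $\pi_n$ holds for all large $n$.

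Put $\hbar=t/q$. For $f\in\La$, let $f^\zeta$ be obtained by the substitution $z_r\mapsto z_r+\zeta^r-\zeta^{-r}$, and consider
\[
I_f=\frac{\prod_{l=1}^3(1-v_l\zeta)}{(1-\zeta)(1-\hbar\zeta^2)}
\left(\frac{1-\hbar A\zeta}{1-\zeta/A}\,E+\frac A\zeta\right)(f^\zeta-f).
\]
Let $[I_f]_0$ be its constant term as a Laurent series in $\zeta$, taking $E=E_0$. Let $[I_f]_\infty$ be its constant term as a Laurent series in $\zeta^{-1}$, taking $E=E_\infty$. Here
\[
E_0=\exp\sum_{r\ge1}\frac{(1-t^r)(1-q^{-r})}{r}z_r\zeta^r,\qquad
E_\infty=\exp\sum_{r\ge1}\frac{(1-t^{-r})(q^r-1)}{r}z_r\zeta^{-r}.
\]
We define
\begin{equation}\label{eqD}
\sD f=\frac{[I_f]_0-[I_f]_\infty}{A(1-t)(1-q^{-1})}.
\end{equation}
Formulas of this kind are classical in type $A$; see \cite{GHT}. Let $\Sigma$ act on $\La$ through the coefficients. By inspection, \emph{$\sD$ commutes with $\Sigma$} and preserves every $\La^{(n)}$.

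\begin{lemma}\label{lemD}
We have $\pi_n\sD=D\pi_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Set $A=t^n/v_1$ and
\[
\Omega(x)=\prod_{j=1}^n\prod_{\pm}\frac{1-tq^{-1/2}\zeta x_j^{\pm1}}{1-q^{-1/2}\zeta x_j^{\pm1}},
\qquad\text{so that}\qquad
\Omega(x_\emptyset)=\frac{(1-\hbar A\zeta)(1-v_1\zeta)}{(1-\hbar\zeta/v_1)(1-\zeta/A)} .
\]
The series $\pi_n(E_0)$ and $\pi_n(E_\infty)$ are the two expansions of $E=\Omega(x)/\Omega(x_\emptyset)$. So the numerator of \eqref{eqD} becomes the sum of the residues at $0$ and $\infty$ of the rational differential $I_f\,d\zeta/\zeta$.

There is no pole at $\zeta=1$, where $f^\zeta=f$. There is none at $\hbar\zeta^2=1$ either. At those points $\Omega(x)=t^n$ for every $x$, so $E=1$, while $(1-\hbar A\zeta)/(1-\zeta/A)=-A/\zeta$. Moreover
\[
(1-v_1\zeta)\,\frac{1-\hbar A\zeta}{1-\zeta/A}\,E=(1-q^{-1/2}c_0\zeta)\,\Omega(x).
\]
The remaining poles are therefore $\zeta=q^{1/2}x_i^{\pm1}$. There $\pi_n(f^\zeta)=S_i^{\pm1}\pi_nf$, and the residue is $-(1-t)\Phi_i(x^{\pm1})(S_i^{\pm1}-1)\pi_nf$. The lemma follows because the residues add up to zero.
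\end{proof}

Taking $n$ large, we see that $\sD$ preserves $\La_d$ and has there the distinct eigenvalues $\varepsilon_\mu$, $|\mu|\le d$. An eigenvector specializes to a nonzero multiple of $K_\mu$, so its value at $\emptyset$ is not zero. Let $\sK_\mu$ be the eigenvector with $\sK_\mu(\emptyset)=1$, and define
\[
\langle\sK_\mu,f\rangle=f(\mu),\qquad \sG\sK_\mu=g_\mu\sK_\mu .
\]
Up to normalization, the $\sK_\mu$ are the lifted Koornwinder polynomials of \cite{Ra}. The symmetries of $\sK_\mu$ in the next proposition are also due to Rains.

\begin{proposition}\label{proplift}
{\rm(1)} Let $n\geq1$. If $\ell(\mu)\le n$, then $\sK_\mu\in\La^{(n)}$ and $\pi_n\sK_\mu=K_\mu$. The operators $\sG^{\pm1}$ preserve $\La^{(n)}$, the form takes values in $O_n$ on $\La^{(n)}$, and $\pi_n$ carries both to \eqref{eqform}.

{\rm(2)} For $\sigma\in\Sigma$ we have $\sigma\sK_\mu=\sK_{\sigma\mu}$, $\sigma\sG=\sG\sigma$ and $\sigma\langle f,g\rangle=\langle\sigma f,\sigma g\rangle$.
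\end{proposition}

\begin{proof}
The coefficient of $v_1^{-1}$ in $\pi_n(\varepsilon_\mu)$ determines $\mu$, whatever its length. So the differences of the eigenvalues are units of $O_n$, and $\La^{(n)}$ has an $O_n$-basis of eigenvectors $\sP_\mu$ of $\sD$. By Lemma~\ref{lemD}, $\pi_n\sP_\mu$ is zero if $\ell(\mu)>n$, and equals $\pi_n(\sP_\mu(\emptyset))K_\mu$ otherwise. In the first case $\pi_n(\sP_\mu(\emptyset))=0$. In the second case $\sP_\mu(\emptyset)$ is a unit, because the image of $\pi_n$ spans $V$. Now (1) follows from $\sG\sP_\mu=g_\mu\sP_\mu$ and $\langle\sP_\mu,f\rangle=\sP_\mu(\emptyset)f(\mu)$.

Part (2) holds because $\sigma$ commutes with $\sD$, $S_3$ fixes each $\chi_s$, and $\omega(\chi_{(i,j)})=\chi_{(j,i)}$.
\end{proof}

In particular the form on $\La$ is symmetric, and nondegenerate on each $\La_d$.

\subsection{Lifting the action of $PSL_2(\ZZ)$}

\begin{proposition}\label{propop}
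For every word $\gamma$ in $\varphi$ and $\tau_-^{\pm1}$ there is a $\KK$-bilinear map $(f,g)\mapsto\gamma[f]g$ from $\La\times\La$ to $\La$ with the following properties.
\begin{enumerate}
\item For all $n\geq1$ and $f,g\in\La^{(n)}$, we have $\gamma[f]g\in\La^{(n)}$ and
\[
\pi_n(\gamma[f]g)=\gamma\bigl((\pi_nf)(X)\bigr)\,\pi_ng .
\]
\item For $\sigma\in\Sigma$, we have $\sigma(\gamma[f]g)=\gamma[\sigma f]\,\sigma g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on the length of $\gamma$. For the empty word we take the product $fg$. For $\tau_-^{\pm1}\gamma$ we take $\sG^{\pm1}\gamma[f]\sG^{\mp1}$, and use Lemma~\ref{lemG} and Proposition~\ref{proplift}.

It remains to treat $\varphi\gamma$. By bilinearity, it suffices to do so when $f$ and $g$ are monomials in the $z_r$. Put
\[
w_n=\varphi\gamma\bigl((\pi_nf)(X)\bigr)\,\pi_ng\in\tilde RV_R .
\]
By \eqref{eqfilt} there is a $d$, independent of $n$, with $w_n\in V_d$. Let $w\in\La_d$ be the unique element such that
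\begin{equation}\label{eqadj}
\langle p,w\rangle=\langle\gamma[f]p,g\rangle
\end{equation}
for all $p\in\La_d$. For large $n$ we may apply $\pi_n$ to \eqref{eqadj}. By Theorem~\ref{theoSahi}, $\pi_nw$ and $w_n$ then have the same pairing with $V_d$. So $\pi_nw=w_n$ for large $n$.

This has two consequences. First, \eqref{eqadj} holds for every $p\in\La$, since it does after applying $\pi_n$ for large $n$. Second, the coefficients of $w$ specialize into $\tilde R$ for large $n$. By Lemma~\ref{lemden}(1) they lie in $F_0[A^{\pm1}]$, so $w\in\La^{(n)}$ for \emph{every} $n$.

We may now apply any $\pi_n$ to \eqref{eqadj}. Since the image of $\pi_n$ spans $V$, we get $\pi_nw=w_n$ for all $n$. Set $(\varphi\gamma)[f]g=w$. Then (1) holds. Property (2) follows from Proposition~\ref{proplift}(2), because $(\varphi\gamma)[f]$ is the unique adjoint of $\gamma[f]$.
\end{proof}

\section{Existence and duality of the hyperpolynomials}\label{sec5}

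We keep the words $\gamma_1,\dots,\gamma_m$ of Definition~\ref{defJ}.

\begin{theorem}\label{theomain}
For every partition $\la$ there is a unique $\sH_\la\in\ZZ[q^{\pm1},t^{\pm1},A^{\pm1},e_1,e_2]$ such that
\begin{equation}\label{eqstab}
\sH_\la\big|_{A=t^n/v_1}=J^{(n)}_\la\qquad\text{for all } n\geq\max(1,\ell(\la)).
\end{equation}
It satisfies
\begin{equation}\label{eqdual}
\sH_{\la'}(q,t,A,e_1,e_2)=\sH_\la(t^{-1},q^{-1},A,e_1,e_2),
\end{equation}
as well as
\begin{equation}\label{eqq1}
\sH_\la\big|_{q=1}=\prod_j\sH_{(1^{\la'_j})}\big|_{q=1},\qquad
\sH_\la\big|_{t=1}=\prod_i\sH_{(\la_i)}\big|_{t=1}.
\end{equation}
\end{theorem}

\begin{example}
The word $\tau_-\tau_+\tau_-$ gives the trefoil. A computation with \eqref{eqpieri} yields
\[
A^4\,\sH_{(1)}=A^2+(1-A^2)\bigl(q^{-1}+t+(1-e_1)A\bigr).
\]
In type $C_n$, with $a=t^{n-1}$, this is $q^{-1}$ times
\[
1+qt+aq(u-t)+a^2qu(q-1-qt)-a^3q^2u(u-t).
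\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{theomain}]
Uniqueness is clear. Write each $\gamma_i$ as a word in $\varphi$ and $\tau_-^{\pm1}$. Put $\mathsf f_0=\sK_\la$, $\mathsf f_i=\gamma_i[\mathsf f_{i-1}]1$ and $\sH_\la=\mathsf f_m(\emptyset)\in\KK$. By Propositions~\ref{proplift} and \ref{propop}, \eqref{eqstab} holds and
\begin{equation}\label{eqequi}
\sigma\sH_\la=\sH_{\sigma\la}\qquad(\sigma\in\Sigma).
\end{equation}

Suppose that the reduced denominator of $\sH_\la$ in $R_0[A^{\pm1}]$ has an irreducible factor $Q$. By Proposition~\ref{propint} and Lemma~\ref{lemden}(2), $Q$ divides some $t^l-1$. By \eqref{eqequi}, $\omega Q$ divides the reduced denominator of $\sH_{\la'}$, so it divides some $t^{l'}-1$. Hence $Q$ divides $q^{l'}-1$. This is impossible, since $t^l-1$ and $q^{l'}-1$ are coprime.

Therefore $\sH_\la$ belongs to
\[
R_0[A^{\pm1}]=\ZZ[q^{\p m1},A^{\pm1},v_1^{\pm1},v_2^{\pm1},v_3^{\pm1}].
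\]
By \eqref{eqequi} it is symmetric in $v_1,v_2,v_3$. Since $v_1v_2v_3=-t/q$, it lies in $\ZZ[q^{\pm1},t^{\pm1},A^{\pm1},e_1,e_2]$. The case $\sigma=\omega$ of \eqref{eqequi} is \eqref{eqdual}.

For \eqref{eqq1}, fix a large $n$ and set $q^{1/2}=1$, which is allowed in $R'$. The generators of $\cH$ then commute with multiplication by $W$-invariant polynomials. Hence each map $f\mapsto\gamma_i(f(X))1$ becomes a ring homomorphism.

The operator $D$ becomes a derivation. By Lemma~\ref{lemG}(2), the $K_\mu$ remain a basis of eigenvectors. Their eigenvalues $\sum_i\mu_i(At^{1-i}-A^{-1}t^{i-1})$ are distinct and additive in $\mu$. So $K_\mu K_\nu$ is a multiple of $K_{\mu+\nu}$, and evaluation at $x_\emptyset$ shows that the two are equal. Thus $J^{(n)}_{\mu+\nu}=J^{(n)}_\mu J^{(n)}_\nu$ at $q^{1/2}=1$. As $n$ is arbitrarily large, the first identity of \eqref{eqq1} follows. The second follows from the first and \eqref{eqdual}.
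\end{proof}

We now return to the classical root systems. Define $\sH^B_\la(q,t,u,a)$ and $\sH^C_\la(q,t,u,a)$ from $\sH_\la$ by the substitutions
\begin{align*}
B:&\quad A=q^{1/2}ua, & (v_1,v_2,v_3)&=\bigl(tq^{-1/2}u^{-1},\,-q^{-1/2},\,u\bigr),\\
C:&\quad A=(qu)^{1/2}a, & (v_1,v_2,v_3)&=\bigl(t(qu)^{-1/2},\,-(u/q)^{1/2},\,1\bigr).
\end{align*}
Let $\sH^D_\la(q,t,a)$ be their common value at $u=1$.

\begin{corollary}
At $a=t^{n-1}$, the Laurent polynomials $\sH^B_\la$, $\sH^C_\la$ and $\sH^D_\la$ are the DAHA--Jones polynomials of types $B_n$ and $C_n$ (for $n\geq\ell(\la)$) and $D_n$ (for $n>\ell(\la)$). We have
\[
\sH^B_\la\in\ZZ[q^{\pm1/2},t^{\pm1},u^{\pm1},a^{\pm1}],\qquad
(qu)^{j/2}\,\sH^C_\la\in\ZZ[q^{\pm1},t^{\pm1},u^{\pm1},a^{\pm1}]
\]
for $j=0$ or $j=1$. Up to the sign coming from the choice of square roots,
\begin{align*}
\sH^C_\la(q,t,u,a)&=\sH^C_{\la'}\bigl(t^{-1},q^{-1},u/(qt),\,qta\bigr)
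=\sH^C_\la\bigl(q,t,t^2/u,\,-ua/t\bigr)\\
&=\sH^C_{\la'}\bigl(t^{-1},q^{-1},t/(qu),\,-qua\bigr).
\end{align*}
\end{corollary}

\begin{proof}
The first statement and the integrality of $\sH^B_\la$ follow from Theorem~\ref{theomain}, Proposition~\ref{propBCD} and \eqref{eqv}.

Write $\sH^C_\la=H_0+(qu)^{1/2}H_1$ with $H_0,H_1\in\ZZ[q^{\pm1},t^{\pm1},u^{\pm1},a^{\pm1}]$. By \cite{Ch2,CD}, a DAHA--Jones polynomial of type $C_n$ is a monomial, possibly with fractional exponents, times a polynomial in $q,t,u$. So one of $H_0,H_1$ vanishes at $a=t^{n-1}$ for infinitely many $n$, and is therefore zero.

The three identities are \eqref{eqequi} for $\omega$, for the exchange of $v_1$ and $v_2$, and for their product.
\end{proof}

Finally, the hyperpolynomial contains the superpolynomial. The proof uses a different degeneration and is given in Appendix~\ref{appA}.

\begin{proposition}\label{propA}
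Suppose that every $\gamma_i$ is a word in $\tau_+^{-1}$ and $\tau_-^{-1}$. Write $\sH_\la$ as a Laurent polynomial in $q,t,v_3,Z=v_1A$ and $A$. There is an integer $N$ such that no power of $A$ higher than $A^N$ occurs, and such that for all $n>\ell(\la)$ the coefficient of $A^N$ at $Z=t^n$ is the DAHA--Jones polynomial of type $A_{n-1}$, up to a monomial.
\end{proposition}

\appendix
\section{Proof of Proposition~\ref{propA}}\label{appA}

Fix $n$ and let $A=t^n/v_1$. Up to a monomial, the invariant of type $A_{n-1}$ can be computed in the DAHA of $GL_n$. That algebra is bigraded by the degrees in $X$ and $Y^{-1}$. The map $\varphi$ exchanges the two degrees, and $\tau_-^{-1}$ sends bidegree $(d,e)$ to $(d,d+e)$.

Let $\bar K_\mu(y_1,\dots,y_n)$ be the Macdonald polynomial of type $GL_n$, normalized to take the value $1$ at $y_i=t^{n-i}$. After rescaling the variables, (C1) says that $\langle\bar K_\mu,f\rangle$ is the value of $f$ at $y_i=q^{\mu_i}t^{n-i}$. By \cite{Kn}, this form is nondegenerate on the symmetric polynomials of degree at most $d$. By (C2), $\tau_-^{-1}$ acts on a homogeneous element, up to a monomial, as conjugation by
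\[
\nabla:\bar K_\mu\mapsto\nabla_\mu\bar K_\mu,\qquad
\nabla_\mu=\prod_{(i,j)\in\mu}q^{j-1}t^{1-i}.
\]

Let $O\subset F$ be the ring of functions regular at $k=\infty$. Let $M$ be the set of $f\in V$ such that $f(k\kappa y)$ has coefficients in $O$, and let $\bar f(y)$ be the limit of $f(k\kappa y)$ as $k\to\infty$. The module $M$ has the basis $(k\kappa)^{-|\mu|}m_\mu$, whose limits are the monomial symmetric polynomials.

At $x=k\kappa y$ the coefficients $\Phi_i(x^{-1})$ stay bounded, and $A^{-1}D$ tends to
\[
\frac{t^{1-n}}{q-1}\sum_i\prod_{j\neq i}\frac{ty_i-y_j}{y_i-y_j}\,(S_i-1).
\]
This is Macdonald's operator up to constants, and its eigenvalues are distinct. So the $K_\mu$ form an $O$-basis of $M$ and tend to the $\bar K_\mu$. The form \eqref{eqform} takes values in $O$ on $M$ and tends to the form of type $GL_n$. It is therefore perfect on each $M\cap V_d$.

Let $\bar h$ be an element of type $GL_n$ of bidegree $(d,e)$. We say that $h\in\cC\cap\cF_{d,e}$ \emph{lifts} $\bar h$ if $hM\subseteq M$ and $\overline{hf}=\bar h\bar f$ for all $f\in M$. Lifting has three properties.
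\begin{enumerate}
\item If $f\in M\cap V_d$ and $\bar f$ is homogeneous of degree $d$, then $f(X)$ lifts $\bar f(X)$. Conversely, if $h$ lifts $\bar h$, then $h1$ is such an $f$.
\item If $h$ lifts $\bar h$, then $\varphi(h)$ lifts $\varphi(\bar h)$. Indeed, for $g\in M$ the element $\varphi(h)g$ pairs with $M$ into $O$, so it lies in $M$. Its limit has the same pairing with every $\bar K_\mu$ as $\varphi(\bar h)\bar g$, and the two are therefore equal.
\item If $h$ lifts $\bar h$, then $A^{-d}\tau_-^{-1}(h)$ lifts a monomial multiple of $\tau_-^{-1}(\bar h)$. Indeed, by Lemma~\ref{lemG} its matrix entry from $K_\mu$ to $K_\nu$ is that of $h$ times $A^{|\nu|-|\mu|-d}\,\nabla_\nu/\nabla_\mu$. The entry of $h$ vanishes if $|\nu|>|\mu|+d$, and that of $\bar h$ vanishes unless $|\nu|=|\mu|+d$.
\end{enumerate}

Apply these properties along the words $\gamma_i$, with $\tau_+^{-1}=\varphi\tau_-^{-1}\varphi$. We find that $A^{-N}J^{(n)}_\la$ tends to a monomial multiple of the invariant of type $A_{n-1}$. Here $N$ is the sum of the exponents $d$ met in step (3), which does not depend on $n$. So the coefficient of any higher power of $A$ in $\sH_\la$ vanishes at $Z=t^n$ for all large $n$, and is zero. The coefficient of $A^N$ is the limit just computed. \qed

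\begin{thebibliography}{GHT}

\bibitem[AS]{AS} M. Aganagic and S. Shakirov, \emph{Knot homology and refined Chern--Simons index}, Comm. Math. Phys. 333 (2015).

\bibitem[Ch0]{Ch0} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge Univ. Press, 2005.

\bibitem[Ch1]{Ch1} I. Cherednik, \emph{Jones polynomials of torus knots via DAHA}, Int. Math. Res. Not. (2013).

\bibitem[Ch2]{Ch2} I. Cherednik, \emph{DAHA-Jones polynomials of torus knots}, Selecta Math. 22 (2016).

\bibitem[CD]{CD} I. Cherednik and I. Danilenko, \emph{DAHA and iterated torus knots}, Algebr. Geom. Topol. 16 (2016).

\bibitem[vD]{vD} J. F. van Diejen, \emph{Self-dual Koornwinder--Macdonald polynomials}, Invent. Math. 126 (1996).

\bibitem[GHT]{GHT} A. M. Garsia, M. Haiman and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. 42 (1999).

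\bibitem[GL]{GL} C. Gonz\'alez and L. Lapointe, \emph{The norm and the evaluation of the Macdonald polynomials in superspace}, European J. Combin. 83 (2020).

\bibitem[GN]{GN} E. Gorsky and A. Negu\c t, \emph{Refined knot invariants and Hilbert schemes}, J. Math. Pures Appl. 104 (2015).

\bibitem[GW]{GW} S. Gukov and J. Walcher, \emph{Matrix factorizations and Kauffman homology}, arXiv:hep-th/0512298.

\bibitem[Kn]{Kn} F. Knop, \emph{Symmetric and non-symmetric quantum Capelli polynomials}, Comment. Math. Helv. 72 (1997).

\bibitem[Ko]{Ko} T. H. Koornwinder, \emph{Askey--Wilson polynomials for root systems of type $BC$}, Contemp. Math. 138 (1992).

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{A new class of symmetric functions}, S\'em. Lothar. Combin. 20 (1988).

\bibitem[No]{No} M. Noumi, \emph{Macdonald--Koornwinder polynomials and affine Hecke rings} (in Japanese), S\=urikaisekikenky\=usho K\=oky\=uroku 919 (1995).

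\bibitem[Ok]{Ok} A. Okounkov, \emph{$BC$-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials}, Transform. Groups 3 (1998).

\bibitem[Ra]{Ra} E. M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups 10 (2005).

\bibitem[Sa]{Sa} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. 150 (1999).

\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, \emph{The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials}, Compos. Math. 147 (2011).

\bibitem[St1]{St1} J. V. Stokman, \emph{Koornwinder polynomials and affine Hecke algebras}, Int. Math. Res. Not. (2000).

\bibitem[St2]{St2} J. V. Stokman, \emph{Difference Fourier transforms for nonreduced root systems}, Selecta Math. 9 (2003).

\end{thebibliography}

\end{document}
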